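\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Manifolds for Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

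\begin{abstract}
Let $f$ be a weighted homogeneous polynomial with an isolated critical point.
Let $G$ be a finite, possibly non-abelian, group of symmetries of $f$ of
determinant one which contains the exponential grading operator. We prove that
the orbifold elliptic genus of $(f,G)$ is the elliptic genus of a closed
SU-manifold. Conversely, these orbifold genera span the elliptic genera of all
SU-manifolds over the integers, and abelian groups do not suffice for this. It
follows that the theorem of Rokhlin and Ochanine holds for the orbifoldized
signature. We obtain the same realization for finite quotients of Calabi--Yau
manifolds, whether or not they have a crepant resolution.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be an \emph{SU-manifold}, that is, a closed manifold with a complex
structure of trivial determinant on its stable tangent bundle. Suppose that its
real dimension is $2d$. The elliptic genus $\Ell(M)$ is a weak Jacobi form of
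weight $0$ and index $d/2$ with integral coefficients. It determines the
$\chi_y$-genus of $M$ and hence its signature. Not every such Jacobi form comes
from an SU-manifold. The best known obstruction is due to V.~A.~Rokhlin for
$d=2$ and to S.~Ochanine in general.

\begin{theorem}[cf.\ \cite{Ro,Oc}]\label{thm:RO}
The signature of a closed spin manifold of real dimension $8k+4$ is divisible
by $16$.
\end{theorem}

An elliptic genus is also attached to a weighted homogeneous polynomial $f$
with a finite group $G$ of symmetries. It goes back to E.~Witten \cite{Wi}, to
T.~Kawai, Y.~Yamada and S.-K.~Yang \cite{KYY}, and to P.~Berglund and
M.~Henningson \cite{BHe}. W.~Ebeling and A.~Takahashi \cite{ET} used it to
define a signature of the pair $(f,G)$ and asked for a lattice with this
signature. For invertible polynomials in three variables they found one in the
homology of a crepant resolution. In more variables a crepant resolution need
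not exist, and the elliptic genus is given only by a sum of theta quotients.

In this paper we realize the whole elliptic genus by a manifold. We work with
pairs of Calabi--Yau type: the group $G$ lies in ${\rm SL}(n;\CC)$ and contains
the exponential grading operator. The number of variables is arbitrary, $f$ need
not be invertible and $G$ need not be abelian. The central charge $d$ of such a
pair is an integer. We prove that the elliptic genus of $(f,G)$ is that of an
SU-manifold of real dimension $2d$, and that every elliptic genus of an
SU-manifold is an integral combination of those of such pairs
(Theorem~\ref{thm:main}). So the two kinds of elliptic genera satisfy exactly
the same linear relations and congruences. In particular, the signature of
$(f,G)$ is divisible by $16$ if $d\equiv2\bmod4$
(Corollary~\ref{cor:rokhlin}). Pairs with abelian group satisfy further
congruences. In the last section we realize in the same way the orbifold
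elliptic genus of a finite quotient of a Calabi--Yau manifold.

For manifolds, the congruences come from the evenness of real Dirac indices in
dimension $8k+4$ \cite{AH}. The passage from there to the signature by means of
modular forms is explained by F.~Hirzebruch, T.~Berger and R.~Jung
\cite[Chapter~8]{HBJ}, and for Jacobi forms by V.~Gritsenko \cite[Sect.~2]{Gr}.
Our main step, Theorem~\ref{thm:even}, is a substitute for the Dirac operator.
We construct a symplectic form on the twisted sectors of the transformations
which send $f$ to $-f$. These are the Neveu--Schwarz sectors studied by
S.~Kachru and Witten \cite{KW}. The duality of Koszul homology which we use is
due to J.~Herzog \cite{He}.

The elliptic genera of SU-manifolds were determined rationally by G.~H\"ohn
\cite{Ho} and away from the prime $2$ by B.~Totaro \cite{To}. The integral
answer follows from the work of T.~Bauer, Y.-H.~Lin, L.~Meier and M.~Yamashita
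on topological Jacobi forms \cite{LY,BM,BY}. We include an elementary proof of
the version we need. In that circle of ideas one expects the same congruences
for every $N=(2,2)$ superconformal field theory of Calabi--Yau type, and our
theorem confirms this for Landau--Ginzburg orbifolds.

Two limitations should be stated. The manifold is obtained by an existence
argument and is not canonically attached to $(f,G)$. Moreover, we do not treat
pairs which are not of Calabi--Yau type, nor the conjecture of \cite{ET} on the
duality of lattices.

\section{Landau--Ginzburg orbifolds}
We begin with notation and with one fact from commutative algebra. We write
$\e[a]=e^{2\pi\sqrt{-1}a}$.

Let $U$ be the complex vector space with basis $x_1,\dots,x_n$ and let $w$ be
the operator with $wx_i=w_ix_i$, where $0<w_i<1$ are rational numbers. Let
$f\in\Sym U$ have weighted degree $1$ and an isolated critical point at the
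origin. Let $G\subset{\rm GL}(U)$ be a finite group which commutes with $w$ and
fixes $f$. We call $(f,G)$ a \emph{Landau--Ginzburg orbifold}.

\begin{definition}
The pair $(f,G)$ is \emph{of Calabi--Yau type} if $G\subset{\rm SL}(U)$ and $G$
contains $g_0:=\e[w]$.
\end{definition}

From now on all pairs are of this type. Then
\[
s:=w_1+\dots+w_n\qquad\text{and}\qquad d:=n-2s
\]
are integers. The \emph{central charge} $d$ is the degree of the Hessian of
$f$, so $d\ge0$.

We let $(k,z)\in G\times\RR$ act on $U$ by $k\,\e[zw]$. For $a\in\QQ$ the symbol
$y^a$ denotes the function $\e[az]$, and also the line $\CC$ on which $(k,z)$
acts by this function. Thus $f$ spans a copy of $y$. All representations below
are completely reducible.

Put $G^*:=G\,\e[w/2]$. This coset is stable under inversion and under
conjugation by $G$. Let $h\in G\cup G^*$. Then $hf=\varepsilon f$, where
$\varepsilon=1$ on $G$ and $\varepsilon=-1$ on $G^*$. Set
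\[
V_h:=\ker(h-1),\qquad W_h:=\ker(h-\varepsilon),\qquad
\ell=\ell(h):=\dim W_h-\dim V_h .
\]
We regard $\Sym V_h$ as the quotient of $\Sym U$ by the other eigenspaces of
$h$, and $W_h^\vee$ as a space of constant derivations of $\Sym U$. Let
$H(h)=\bigoplus_jH_j(h)$ be the homology of the Koszul complex of the map
\begin{equation}\label{eq:koszul}
y\otimes W_h^\vee\longrightarrow\Sym V_h,\qquad\partial\longmapsto\partial f .
\end{equation}
It is a graded commutative algebra. We have $H(h)=H(h^{-1})$, and $k\in G$
induces an isomorphism $H(h)\to H(khk^{-1})$. In particular $K_h\times\RR$ acts
on $H(h)$, where $K_h:=\{k\in G\mid khk^{-1}=h^{\pm1}\}$.

\begin{proposition}[cf.\ \cite{He}]\label{prop:koszul}
\begin{itemize}
\item[{\rm (i)}] The algebra $H(h)$ is finite dimensional, $\ell\ge0$, and
$H_j(h)=0$ for $j>\ell$. For $\gamma=(k,z)\in K_h\times\RR$ with $z$ generic,
\[
E(\gamma):=\sum_j(-1)^j\tr(\gamma\mid H_j(h))
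=\frac{\det(1-\gamma\mid y\otimes W_h^\vee)}{\det(1-\gamma\mid V_h)} .
\]
\item[{\rm (ii)}] There is a $K_h\times\RR$-equivariant linear map
\[
t\colon H_\ell(h)\longrightarrow\det(y\otimes W_h^\vee)\otimes(\det V_h)^{-1}
\]
such that $t(\xi\xi')$ is a perfect pairing of $H_j(h)$ and $H_{\ell-j}(h)$ for
every $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\partial$ be a derivation dual to an eigenspace of $h$ with eigenvalue
$\zeta$. Then $\partial f$ has eigenvalue $\varepsilon\zeta^{-1}$, so its image
in $\Sym V_h$ is zero unless $\zeta=\varepsilon$. Since the critical point of
$f$ is isolated, the image of \eqref{eq:koszul} has the origin as its only
common zero. Hence $\ell\ge0$, and $H(h)$ is finite dimensional and does not
change when we localize at the origin. The formula for $E$ is the Euler
characteristic of the Koszul complex.

In the local ring, $\dim V_h$ general elements of the image of
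\eqref{eq:koszul} form a regular sequence. Let $A$ be the quotient by this
sequence. It is an Artinian Gorenstein algebra, and $H(h)$ is the homology
algebra of the Koszul complex $A\otimes\Lambda^\bullet\CC^\ell$ of the remaining
$\ell$ generators. This completes the proof of (i).

A linear form on $A\otimes\Lambda^\ell\CC^\ell$ which is non-zero on the socle
makes this complex self-dual. It therefore gives perfect product pairings of
$H_j(h)$ and $H_{\ell-j}(h)$. As $H(h)$ is a local algebra, its socle is a line
$\Sigma\subset H_\ell(h)$. Let $t\colon H_\ell(h)\to\Sigma$ be an equivariant
projection. Every non-zero graded ideal contains $\Sigma$, so the pairings
defined by $t$ are perfect too. They show that
$E(\gamma^{-1})=(-1)^\ell\Sigma(\gamma)^{-1}E(\gamma)$. The formula in (i) gives
the same identity with $\det(y\otimes W_h^\vee)\otimes(\det V_h)^{-1}$ in place
of $\Sigma$. Since $E(k,z)\ne0$ for generic $z$, the two characters agree.
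\end{proof}

For $g\in G$ we have $\ell=0$, and $H(g)$ is the Jacobian algebra of the
restriction of $f$ to the fixed locus of $g$. We put $n_g:=\dim V_g$. If $g$ has
the eigenvalues $\e[\alpha_i]$ with $0\le\alpha_i<1$, we put
$\age(g):=\sum_i\alpha_i$.

\section{Orbifold elliptic genus}
Let $\tau$ lie in the upper half plane and put $q^a=\e[a\tau]$. We use the odd
theta function
\[
\vartheta(z)=\vartheta(\tau,z)=-q^{1/8}y^{-1/2}\prod_{m\ge1}
(1-q^{m-1}y)(1-q^my^{-1})(1-q^m),
\]
which satisfies $\vartheta(z+1)=-\vartheta(z)$ and
$\vartheta(z+\tau)=-q^{-1/2}y^{-1}\vartheta(z)$.

Let $J_d$ be the group of weak Jacobi forms of weight $0$ and index $d/2$ with
integral coefficients. Its elements are the holomorphic functions $\varphi$ with
\begin{gather*}
\varphi(\tau+1,z)=\varphi(\tau,z),\qquad
\varphi(-1/\tau,z/\tau)=\e[dz^2/2\tau]\,\varphi(\tau,z),\\
\varphi(\tau,z+1)=(-1)^d\varphi(\tau,z),\qquad
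\varphi(\tau,z+\tau)=(-1)^dq^{-d/2}y^{-d}\varphi(\tau,z),
\end{gather*}
whose Fourier series has integral coefficients and no negative powers of $q$.
We denote the $q^0$-term by $\varphi(\sqrt{-1}\infty,z)$. The value
$\varphi(\tau,0)$ does not depend on $\tau$.

\begin{theorem}[{\cite[Lemma~1.4, Theorem~1.9]{Gr}}]\label{thm:Gr}
The ring $J=\bigoplus_dJ_d$ is generated by four forms $b_d\in J_d$,
\begin{align*}
b_2&=y+10+y^{-1}+O(q), & b_3&=\vartheta(2z)/\vartheta(z)=y^{1/2}+y^{-1/2}+O(q),\\
b_4&=y+4+y^{-1}+O(q), & b_8&=\vartheta(3z)/\vartheta(z)=y+1+y^{-1}+O(q).
\end{align*}
They satisfy $4b_8=b_2b_3^2-b_4^2$.
\end{theorem}

The form $b_d$ is called $\phi_{0,d/2}$ in \cite{Gr}. For odd $d$ it is shown
there that every form is divisible by $b_3$. The quotient is again integral,
because the $q^0$-term of $b_3$ is monic.

Let $g,k\in G$ commute. Choose a basis of $U$ in which $w$, $g$ and $k$ are
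diagonal, with eigenvalues $w_i$, $\e[\alpha_i]$ and $\e[\beta_i]$, and put
$u_i:=w_iz+\alpha_i\tau+\beta_i$.

\begin{definition}
The \emph{orbifold elliptic genus} of $(f,G)$ is
\[
Z(f,G):=\frac1{|G|}\sum_{gk=kg}Z_{g,k},\qquad
Z_{g,k}(\tau,z):=\prod_{i=1}^ny^{-\alpha_i}\frac{\vartheta(z-u_i)}{\vartheta(u_i)} .
\]
\end{definition}

Each factor depends only on $\alpha_i$ and $\beta_i$ modulo $\ZZ$. We drop the
index $i$ and write $\eta=\e[\beta]y^{w}$ for the eigenvalue of $(k,z)$. Then
the factor equals
\begin{equation}\label{eq:R}
-y^{1/2-\alpha}\prod_{m\ge0}
\frac{(1-q^{m+\alpha}\eta/y)\,(1-q^{m+1-\alpha}y/\eta)}
     {(1-q^{m+\alpha}\eta)\,(1-q^{m+1-\alpha}/\eta)} .
\end{equation}
The following is well known for diagonal groups \cite{KYY,BHe,Zh}, and the
general case is no harder.

\begin{proposition}\label{prop:jacobi}
We have $Z(f,G)\in J_d$. Its $q^0$-term is
\begin{equation}\label{eq:chiy}
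\sum_{[g]}(-1)^{n-n_g}\,y^{n/2-n_g-\age(g)}\,
\tr\bigl(z\bigm|(H(g)\otimes\det V_g)^{C(g)}\bigr),
\end{equation}
where $[g]$ runs through the conjugacy classes and $C(g)$ is the centralizer.
\end{proposition}

\begin{proof}
We first show that $Z_{g,k}$ is holomorphic. Its possible poles lie on divisors
$z=a\tau+b$ with $a,b\in\QQ$. Put $g'=g\,\e[aw]$ and $k'=k\,\e[bw]$. These
transformations multiply $f$ by $\e[a]$ and $\e[b]$. Along the divisor, the
$i$-th denominator has a simple zero if $g'$ and $k'$ fix $x_i$, and no zero
otherwise. The $j$-th numerator has a simple zero if they multiply $x_j$ by
$\e[a]$ and $\e[b]$. On the common fixed locus of $g'$ and $k'$, the derivatives
$\partial f/\partial x_j$ for all other $j$ vanish identically. As the critical
point is isolated, there are at least as many zeros in the numerator as in the
denominator.

The transformation laws of $\vartheta$, together with $\det g=\det k=1$ and
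$n\equiv d\bmod2$, give
\begin{align*}
Z_{g,k}(\tau+1,z)&=Z_{g,gk}(\tau,z),\\
Z_{g,k}(-1/\tau,z/\tau)&=\e[dz^2/2\tau]\,Z_{k,g^{-1}}(\tau,z),\\
Z_{g,k}(\tau,z+1)&=(-1)^dZ_{g,g_0k}(\tau,z),\\
Z_{g,k}(\tau,z+\tau)&=(-1)^dq^{-d/2}y^{-d}Z_{g_0g,k}(\tau,z).
\end{align*}
Since $g_0$ is central in $G$, the sum $Z(f,G)$ transforms as required.

Finally, choose $0\le\alpha_i<1$ and expand \eqref{eq:R} for generic real $z$.
No negative powers of $q$ occur. The part of \eqref{eq:R} without $q$ is
$-y^{1/2-\alpha}$ for $\alpha\neq0$, and it is
$y^{-1/2}\eta(1-y/\eta)/(1-\eta)$ for $\alpha=0$. By
Proposition~\ref{prop:koszul}~(i), the product of the latter terms is the
character of $y^{-n_g/2}\otimes H(g)\otimes\det V_g$. Hence the coefficient of
every power of $q$ in $Z_{g,k}$ is a virtual character of $C(g)\times\RR$.
Averaging over $k$ gives integral coefficients and the formula \eqref{eq:chiy}.
\end{proof}

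\section{A symplectic form on twisted sectors}
In this section $d$, and hence $n$, is even. For $\varphi\in J_d$ we put
\[
\widehat\varphi(\tau,z):=q^{d/8}y^{d/2}\varphi(\tau,z+\tau/2).
\]
This is a Laurent series in $q^{1/4}$ with coefficients in $\ZZ[y^{\pm1}]$. By
the transformation laws it is invariant under $y\mapsto y^{-1}$. Let
$c_\nu(\varphi)$ be the coefficient of $q^\nu y^0$ in $\widehat\varphi$.

\begin{theorem}\label{thm:even}
\begin{itemize}
\item[{\rm (i)}] If $d\equiv2\bmod4$, then $c_\nu(Z(f,G))$ is even for all $\nu$.
\item[{\rm (ii)}] If $G$ is abelian, then $c_\nu(Z(f,G))$ is even for all $\nu<0$.
\end{itemize}
\end{theorem}

We first express these coefficients by dimensions of spaces of invariants. Let
$h\in G^*$ have the eigenvalues $\e[\lambda_i]$ with
$-\frac12<\lambda_i\le\frac12$. Put $U_\lambda(h):=\ker(h-\e[\lambda])$ and
$P_h:=\bigoplus_{0<\lambda<1/2}U_\lambda(h)$, so that
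\[
U=V_h\oplus W_h\oplus P_h\oplus P_{h^{-1}} .
\]
For $\nu>0$ we set
\begin{align*}
B_\nu(h)&:=U_\nu(h)\oplus U_{-\nu}(h)^\vee,\\
F_\nu(h)&:=\bigl(y\otimes U_{1/2-\nu}(h)^\vee\bigr)\oplus
\bigl(y^{-1}\otimes U_{\nu-1/2}(h)\bigr),\\
O(h)&:=\bigotimes_{\nu>0}\Sym B_\nu(h)\otimes\Lambda^\bullet F_\nu(h).
\end{align*}
We grade $O(h)=\bigoplus_\nu O_\nu(h)$ as follows. The element $1$ has the degree
\[
\nu(h):=\sum_{i=1}^n\Bigl(\frac{|\lambda_i|}2-\frac18\Bigr),
\]
and multiplication by $B_\nu(h)$ or $F_\nu(h)$ raises the degree by $\nu$. The
spaces $O_\nu(h)$ are finite dimensional. Finally, we define
\begin{align*}
L(h)&:=y^{-s/2-\sum_i\lambda_i}\otimes\det V_h\otimes\det W_h,\\
N_{j,\nu}(h)&:=L(h)\otimes\det P_h\otimes H_j(h)\otimes O_\nu(h).
\end{align*}
An element $k\in G$ maps $N_{j,\nu}(h)$ to $N_{j,\nu}(khk^{-1})$. For an orbit
$\cC\subset G^*$ under conjugation by $G$, let
\[
I_{j,\nu}(\cC):=\Bigl(\bigoplus_{h\in\cC}N_{j,\nu}(h)\Bigr)^{G\times\RR}.
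\]

\begin{lemma}\label{lem:count}
We have $c_\nu(Z(f,G))\equiv\sum_{\cC,j}\dim I_{j,\nu}(\cC)\bmod2$.
\end{lemma}

\begin{proof}
Let $g\in G$ and $h=g\,\e[w/2]$. We may take $\alpha_i=\lambda_i-w_i/2$. In
\eqref{eq:R}, replace $z$ by $z+\tau/2$ and multiply by
$q^{(1-2w)/8}y^{(1-2w)/2}$. The product of these multipliers over all $i$ is
$q^{d/8}y^{d/2}$. We obtain
\[
-q^{3/8-\lambda/2}y^{1-w/2-\lambda}\prod_{m\ge0}
\frac{(1-q^{m+\lambda-1/2}\eta/y)\,(1-q^{m+3/2-\lambda}y/\eta)}
     {(1-q^{m+\lambda}\eta)\,(1-q^{m+1-\lambda}/\eta)} .
\]
Apply $1-x=-x(1-x^{-1})$ to the factor $1-q^{\lambda-1/2}\eta/y$. If
$\lambda<0$, apply it also to $1-q^\lambda\eta$. The result is
\begin{equation}\label{eq:NS}
q^{|\lambda|/2-1/8}\,y^{-w/2-\lambda}\,\rho\,\Pi,\qquad
\rho=\begin{cases}
-1&\text{if }\lambda<0,\\
\eta/(1-\eta)&\text{if }\lambda=0,\\
\eta&\text{if }0<\lambda<\frac12,\\
\eta\,(1-y/\eta)&\text{if }\lambda=\frac12,
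\end{cases}
\end{equation}
where
\[
\Pi=\frac{\prod_{\nu\equiv1/2-\lambda}(1-q^\nu y/\eta)\,
          \prod_{\nu\equiv1/2+\lambda}(1-q^\nu\eta/y)}
         {\prod_{\nu\equiv\lambda}(1-q^\nu\eta)\,
          \prod_{\nu\equiv-\lambda}(1-q^\nu/\eta)} .
\]
Here $\nu>0$, and the congruences are modulo $\ZZ$.

Now multiply \eqref{eq:NS} over all $i$ and use
Proposition~\ref{prop:koszul}~(i). The coefficient of $q^\nu$ is the trace of
$(k,z)$ on $\bigoplus_jN_{j,\nu}(h)$, where the part of exterior degree $p$ in
$O(h)$ is counted with the sign $(-1)^{j+p+\dim P_{h^{-1}}}$. Averaging over the
commuting pairs $(g,k)$ gives the $G$-invariants of the sum over all
$h\in G^*$. Taking the coefficient of $y^0$ gives the $\RR$-invariants. The
signs disappear modulo $2$.
\end{proof}

\begin{proposition}\label{prop:pairing}
Let $\cC\subset G^*$ be an orbit and $\ell=\ell(h)$ for $h\in\cC$. There is a
perfect pairing
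\[
I_{j,\nu}(\cC)\times I_{\ell-j,\nu}(\cC^{-1})\longrightarrow\CC .
\]
If $\cC=\cC^{-1}$ and $2j=\ell$, then it is $(-1)^{d/2}$-symmetric.
\end{proposition}

\begin{proof}
We pair the four tensor factors of $N_{j,\nu}(h)$ with those of
$N_{\ell-j,\nu}(h^{-1})$.

(1) We have $V_h=V_{h^{-1}}$ and $W_h=W_{h^{-1}}$, and the sums $\sum\lambda_i$
for $h$ and $h^{-1}$ add up to $\dim W_h$. So multiplication is a pairing
\[
L(h)\times L(h^{-1})\longrightarrow
y^{-s-\dim W_h}\otimes(\det V_h\otimes\det W_h)^{\otimes2}.
\]
It does not change when the arguments are interchanged, since the spaces are
lines.

(2) The wedge product is a pairing
$\det P_h\times\det P_{h^{-1}}\to\det(P_h\oplus P_{h^{-1}})$. Interchanging the
arguments gives the sign $(-1)^{\dim P_h\cdot\dim P_{h^{-1}}}$.

(3) On $H_j(h)\times H_{\ell-j}(h^{-1})$ we use
Proposition~\ref{prop:koszul}~(ii). Interchanging the arguments gives the sign
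$(-1)^{j(\ell-j)}$.

(4) Since $U_\lambda(h^{-1})=U_{-\lambda}(h)$, evaluation identifies
$B_\nu(h^{-1})$ with $B_\nu(h)^\vee$ and $F_\nu(h^{-1})$ with $F_\nu(h)^\vee$.
We extend these pairings to symmetric powers by permanents and to exterior
powers by determinants, and we take their ordinary tensor product. As
$\nu(h)=\nu(h^{-1})$, we obtain a perfect pairing
$O_\nu(h)\times O_\nu(h^{-1})\to\CC$. It does not change when the arguments are
interchanged.

The tensor product of the four pairings is perfect. It takes values in a line
which depends only on the set $\{h,h^{-1}\}$. As a representation of
$K_h\times\RR$ this line is
\[
y^{-s}\otimes\det V_h\otimes\det W_h\otimes\det(P_h\oplus P_{h^{-1}})
\cong y^{-s}\otimes\det U,
\]
which is trivial because $G\subset{\rm SL}(U)$. Fix the map $t$ and a
trivialization of the line for one set $\{h,h^{-1}\}$. Both are compatible with
its stabilizer $K_h$, so we can transport them to the conjugate sets. This gives
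a $G\times\RR$-invariant perfect pairing between
$\bigoplus_{h\in\cC}N_{j,\nu}(h)$ and
$\bigoplus_{h\in\cC^{-1}}N_{\ell-j,\nu}(h)$. By complete reducibility it remains
perfect on the invariants.

Suppose that $\cC=\cC^{-1}$ and $2j=\ell$. Then $h$ and $h^{-1}$ have the same
eigenvalues. Hence $P_h$ and $P_{h^{-1}}$ have the same dimension $r$, and
$\det h=(-1)^{\dim W_h}$. By (1)--(4), the form is $(-1)^{r+j}$-symmetric. On
the other hand $\det h=\det\e[w/2]=(-1)^s$, so $s\equiv\dim W_h\bmod2$.
Therefore
\[
\frac d2=\frac n2-s\equiv\frac{\dim V_h+\dim W_h}2+r-\dim W_h=r-j\mod 2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Proposition~\ref{prop:pairing}, the involution
$(\cC,j)\mapsto(\cC^{-1},\ell-j)$ preserves the dimensions in
Lemma~\ref{lem:count}. Only its fixed points contribute modulo $2$.

(i) At a fixed point the space $I_{j,\nu}(\cC)$ is symplectic, so its dimension
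is even.

(ii) If $G$ is abelian, then a fixed point has $\cC=\{h\}$ with $h^2=1$. In this
case $\nu(h)=(\dim W_h-\dim V_h)/8=\ell/8\ge0$, so $I_{j,\nu}(\cC)=0$ for
$\nu<0$.
\end{proof}

\section{SU-manifolds}
Let $\fa\subset J$ be the ideal $(2,b_3,b_4)$ and consider the graded subring
\[
R:=\ZZ[b_2^2,b_8]+\fa\subset J .
\]
By Theorem~\ref{thm:Gr}, we have $R_d=J_d$ for $d\not\equiv2\bmod4$ and
$R_d=\fa_d$ for $d\equiv2\bmod4$. The proof of the next lemma follows that of
\cite[Proposition~2.4]{Gr}.

\begin{lemma}\label{lem:criterion}
Let $d$ be even and $\varphi\in J_d$. If $c_\nu(\varphi)$ is even for all
$\nu<0$, then $\varphi\in\ZZ[b_8]+\fa$.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto\widehat\varphi(\tau,0)$ is a ring homomorphism on the
forms of even degree. By the symmetry under $y\mapsto y^{-1}$,
\begin{equation}\label{eq:mod2}
\widehat\varphi(\tau,0)\equiv\sum_\nu c_\nu(\varphi)q^\nu\mod 2 .
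\end{equation}
From $\vartheta(\tau,\tau)=0$ and
$\vartheta(\tau,3\tau/2)=-q^{-1}\vartheta(\tau,\tau/2)$ we see that $b_3^2$ is
sent to $0$ and $b_8$ to $-1$. By the relation in Theorem~\ref{thm:Gr}, $b_4$ is
sent to $\pm2$. A monomial $q^my^l$ occurs in $b_2$ only if $4m\ge l^2-1$
\cite{EZ}. It is sent to $q^{m+l/2+1/4}$, and this exponent is at least
$((l+1)^2-1)/4$. So the image of $b_2$ is $q^{-1/4}$ plus higher terms.

Write $\varphi=\sum_ja_jb_2^{d/2-4j}b_8^j+\psi$, where $a_j\in\ZZ$ and every
monomial of $\psi$ is divisible by $b_3^2$ or $b_4$. If $j$ is minimal with
$a_j$ odd, then \eqref{eq:mod2} begins with $q^{j-d/8}$. The assumption forces
$8j=d$.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $R'$ be a graded subring of $R$. Suppose that $R'$ contains
\begin{itemize}
\item[{\rm (a)}] the forms $2b_2$, $b_3$, $b_4$ and $b_2^2$,
\item[{\rm (b)}] an odd multiple of $b_2b_3$ and an odd multiple of $b_2b_4$,
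\item[{\rm (c)}] a form of degree $8$ whose value at $z=0$ is odd.
\end{itemize}
Then $R'=R$.
\end{lemma}

\begin{proof}
By (a) and (b), $R'$ contains $b_2b_3$ and $b_2b_4$. So it contains all
monomials of degree $8$ in $b_2,b_3,b_4$, and therefore $4b_8$. The values of
$b_2,b_3,b_4,b_8$ at $z=0$ are $12,2,6,3$. Hence (c) gives an odd multiple of
$b_8$, and $b_8\in R'$. Now $J=R'+b_2R'$, and so $\fa\subset R'$.
\end{proof}

Let $M$ be an SU-manifold of real dimension $2d$ and let $T$ be its complex
tangent bundle, as a virtual bundle of rank $d$. Its elliptic genus is
\[
\Ell(M)=y^{-d/2}\int_M{\rm td}(T)\,{\rm ch}\bigotimes_{m\ge1}
\Lambda_{-yq^{m-1}}T^\vee\otimes\Lambda_{-y^{-1}q^m}T\otimes
\Sym_{q^m}(T\oplus T^\vee).
\]
It depends only on the Chern numbers and defines a homomorphism from the
SU-bordism ring to $J$ (see \cite{Ho,To} and \cite[Proposition~1.2]{Gr}). Its
$q^0$-term is $y^{-d/2}\chi_{-y}(M)$. So the coefficient of $q^0y^{-d/2}$ is the
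Todd genus, the value at $z=0$ is the top Chern number, and for even $d$
\begin{equation}\label{eq:signM}
\Ell(M)(\sqrt{-1}\infty,\tfrac12)=(-1)^{d/2}\sign M .
\end{equation}

\begin{proposition}[cf.\ \cite{BM,BY}]\label{prop:SU}
The elliptic genera of SU-manifolds of real dimension $2d$ are exactly the
elements of $R_d$.
\end{proposition}

\begin{proof}
The elliptic genera form a graded subring $R'$ of $J$. We have
\[
\widehat{\Ell(M)}(\tau,0)=q^{-d/8}\int_M\widehat A(M)\,{\rm ch}\bigotimes_{m\ge1}
\Lambda_{-q^{m-1/2}}(T\oplus T^\vee)\otimes\Sym_{q^m}(T\oplus T^\vee).
\]
The coefficients are indices of the Dirac operator twisted by real virtual
bundles. For $d\equiv2\bmod4$ they are even \cite{AH}. By \eqref{eq:mod2} and
Lemma~\ref{lem:criterion}, $R'\subset R$. We now check the conditions of
Lemma~\ref{lem:generate}.

A K3 surface gives $2b_2$. The anticanonical hypersurfaces in $\PP^4$ and in
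$\PP^2\times\PP^2$ have the Euler numbers $-200$ and $-162$. They give $-100b_3$
and $-81b_3$, so $b_3\in R'$.

The tangent bundle of the Grassmannian $\Gr(2,2m)$ is
$2mS^\vee-S\otimes S^\vee$, where $S$ is the tautological bundle. The virtual
bundle $mS+mS^\vee-S\otimes S^\vee$ has the same underlying real bundle and
trivial determinant. It makes $\Gr(2,2m)$ an SU-manifold. The quadric
$\Gr(2,4)$, which was used for this purpose by H\"ohn \cite{Ho}, has signature
$\pm2$ and $\widehat A$-genus $\chi(\mathcal O(-2))=0$. The Todd genus of an
SU-manifold equals its $\widehat A$-genus, and $J_4=\ZZ b_2^2+\ZZ b_4$. So the
elliptic genus of $\Gr(2,4)$ is $\pm b_4$. The sextic fourfold has Todd genus $2$
and Euler number $2610$, so it gives $2b_2^2+387b_4$. The Hilbert square of a K3
surface has Todd genus $3$. Hence $b_2^2\in R'$, which proves (a).

For a compact complex manifold $N$, let $\partial N$ be the zero set of a
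transverse smooth section of $\det T_N$. This is an SU-manifold. Let $Y$ be an
Enriques surface. Its first Chern class is torsion, so $\partial(Y\times N)$ has
the same Chern numbers as $Y\times\partial N$. The elliptic genus of $Y$ is
$b_2$, and hence $b_2\Ell(\partial N)\in R'$. For $N=\PP^2\times\PP^2$ and
$N=\PP^5$ we obtain $-81b_2b_3$ and $2b_2^3+387b_2b_4$. As $2b_2^3\in R'$, this
proves (b).

The top Chern number of $\Gr(2,6)$ with the above structure reduces modulo $2$
to the top Stiefel--Whitney number. So it has the parity of the Euler number
$15$. This proves (c).
\end{proof}

\section{Realization and the orbifoldized signature}
We can now prove the main result.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[{\rm (i)}] Let $(f,G)$ be a Landau--Ginzburg orbifold of Calabi--Yau type
with central charge $d$. There is an SU-manifold $M$ of real dimension $2d$ with
$\Ell(M)=Z(f,G)$.
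\item[{\rm (ii)}] The elliptic genus of every SU-manifold of real dimension $2d$
is an integral linear combination of the forms $Z(f,G)$ of such pairs.
\item[{\rm (iii)}] If $G$ is abelian, then $Z(f,G)\in\ZZ[b_8]+\fa$. If moreover
$d>0$ is even, then the Todd genus of $M$ is even. In particular {\rm (ii)} fails
if one allows only abelian groups.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:jacobi}, $Z(f,G)\in J_d$, and $J_d=R_d$ unless
$d\equiv2\bmod4$. In the remaining case $Z(f,G)\in R_d$ by
Theorem~\ref{thm:even}~(i) and Lemma~\ref{lem:criterion}. Now apply
Proposition~\ref{prop:SU}.

(ii) We have $Z(f\oplus f',G\times G')=Z(f,G)Z(f',G')$, where $\oplus$ denotes
the sum in disjoint variables, and the pair with $n=0$ gives $1$. So the forms
$Z(f,G)$ span a graded subring $R'$ of $R$. We apply Lemma~\ref{lem:generate}
again.

First let $G=\langle g_0\rangle$ and $w_i=v_i/D$ with all $v_i$ prime to $D$. Put
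\[
\sum_mp_mt^m=\prod_{i=1}^n\frac{1-t^{D-v_i}}{1-t^{v_i}},\qquad\mu=\sum_mp_m .
\]
Then \eqref{eq:chiy} becomes
\begin{equation}\label{eq:cyclic}
y^{-d/2}\sum_jp_{jD}\,y^j+(-1)^n\sum_{m=1}^{D-1}y^{n/2-\age(g_0^m)} .
\end{equation}
The product above has the value $(-1)^n$ at every $D$-th root of unity $t\ne1$.
Hence
\begin{equation}\label{eq:euler}
Z(f,G)(\tau,0)=\frac{\mu+(-1)^n(D^2-1)}D .
\end{equation}
We use sums of the invertible polynomials
\[
f_k=x^k,\qquad f'=x_1^5+x_1x_2^2,\qquad f''=x_1^5x_2+x_1x_2^3 .
\]
Their weights are $\frac1k$, $(\frac15,\frac25)$ and $(\frac17,\frac27)$, and
their Milnor numbers are $k-1$, $6$ and $15$. The pairs we need are listed in
Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccccc}
\hline
$d$ & $f$ & $D$ & $\mu$ & $Z(f,G)(\tau,0)$ & $Z(f,G)$\\
\hline
$2$ & $f_4^{\oplus4}$ & $4$ & $81$ & $24$ & $2b_2$\\
$3$ & $f_5^{\oplus5}$ & $5$ & $1024$ & $200$ & $100b_3$\\
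$3$ & $f_7\oplus(f'')^{\oplus2}$ & $7$ & $1350$ & $186$ & $93b_3$\\
$4$ & $f_6^{\oplus6}$ & $6$ & $15625$ & $2610$ & $2b_2^2+387b_4$\\
$4$ & $f_5^{\oplus4}\oplus(f')^{\oplus2}$ & $5$ & $9216$ & $1848$ & $2b_2^2+260b_4$\\
$5$ & $f_3^{\oplus15}$ & $3$ & $32768$ & $10920$ & $455b_2b_3$\\
$6$ & $f_5^{\oplus6}\oplus(f')^{\oplus3}$ & $5$ & $884736$ & $176952$ &
 $2b_2^3+1551b_2b_4+15456b_3^2$\\
$8$ & $(f'')^{\oplus7}$ & $7$ & $15^7$ & $24408489$ & (not needed)\\
\hline
\end{tabular}
\end{center}
\caption{Pairs with $G=\langle g_0\rangle$}\label{tab}
\end{table}

The fifth column comes from \eqref{eq:euler}. It determines the last one for
$d=2,3,5$, where $J_d$ has rank one. In the two rows with $d=4$ the ages in
\eqref{eq:cyclic} are $1,2,3,4,5$ and $2,4,4,6$. So the coefficient of $y^{-2}$
is $2$, and this is the coefficient of $b_2^2$. In the row with $d=6$ the ages
are $3,6,6,9$, and
\begin{align*}
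\sum_mp_mt^m={}&(1+9t+45t^2+165t^3+486t^4+1206t^5+\cdots)\\
&\cdot(1+3t^2-3t^3+6t^4-9t^5+\cdots),
\end{align*}
so $p_5=1611$. Hence \eqref{eq:cyclic} begins with $2y^{-3}+1611y^{-2}$. The
$q^0$-terms of $b_2^3$, $b_2b_4$ and $b_3^2$ begin with $y^{-3}+30y^{-2}$,
$y^{-2}$ and $y^{-1}$. This gives the stated form.

The first five rows show that $R'$ contains $2b_2$, $b_3$, $127b_4$ and
$520b_4$. So it contains $b_4$ and $2b_2^2$.

To obtain $b_2^2$, let $f=f_4^{\oplus8}$. Let $G$ be generated by the
multiplication of $x_1,\dots,x_4$ by $\sqrt{-1}$ and by the involution
$x_i\leftrightarrow x_{i+4}$. This is a non-abelian pair of Calabi--Yau type with
$d=4$. The involution fixes $x_1\wedge\dots\wedge x_8$. Hence the classes of
diagonal elements contribute to \eqref{eq:chiy} the symmetric square of a space
with the character $2y+20+2y^{-1}$ of the first row. The four other classes have
the eigenvalues $\e[m/8]$ and $\e[m/8+1/2]$, each four times, where
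$0\le m\le3$. They contribute only to the coefficients of $y$, $1$ and $y^{-1}$.
So the coefficient of $y^{-2}$ is $3$, and $Z(f,G)\in3b_2^2+\ZZ b_4$.

Thus condition (a) of Lemma~\ref{lem:generate} holds. Conditions (b) and (c)
follow from the last three rows of the table. Hence $R'=R$.

(iii) For odd $d$ we have $J_d\subset\fa$. For even $d$ use
Theorem~\ref{thm:even}~(ii) and Lemma~\ref{lem:criterion}. The Todd genus of $M$
is $c_{-d/8}(Z(f,G))$, which is even for $d>0$. The Hilbert square of a K3
surface has Todd genus $3$, which gives the last statement.
\end{proof}

The orbifoldized signature is defined in \cite[Sect.~3]{ET} for an odd number of
variables. If $d$ is even, we apply that definition to $f+x_{n+1}^2$, with $G$
acting trivially on the new variable. This does not change the elliptic genus.
The series of \cite{ET} is then
\[
\frac2\pi\sum_{k\ {\rm odd}}\frac{(-1)^{(k(n+1)-1)/2}}{k}\,
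Z(f,G)(\sqrt{-1}\infty,\tfrac k2).
\]
Since $Z(f,G)$ has period $1$ in $z$, Leibniz' formula for $\pi$ shows that its
sum is
\begin{equation}\label{eq:sign}
\sign(f,G):=(-1)^{n/2}Z(f,G)(\sqrt{-1}\infty,\tfrac12).
\end{equation}

\begin{corollary}\label{cor:rokhlin}
Let $(f,G)$ be of Calabi--Yau type with even central charge $d$.
\begin{itemize}
\item[{\rm (i)}] The number $\sign(f,G)$ is the signature of the intersection
lattice of an SU-manifold of real dimension $2d$.
\item[{\rm (ii)}] If $d\equiv2\bmod4$, then $\sign(f,G)$ is divisible by $16$.
For each such $d$, the greatest common divisor of these signatures is exactly
$16$.
\item[{\rm (iii)}] If $d\equiv2\bmod8$, then the orbifold Euler number
$Z(f,G)(\tau,0)$ is divisible by $8$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By \eqref{eq:signM} and \eqref{eq:sign}, we can take the manifold $M$ of
Theorem~\ref{thm:main} or its negative in the bordism ring.

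(ii) The divisibility follows from (i) and Theorem~\ref{thm:RO}. The $q^0$-terms
of $b_2,b_4,b_8$ have the values $8,2,-1$ at $y=-1$. So the elements
$2b_2b_8^j$ and $b_2b_4b_8^j$ of $R$ give $\pm16$, and we apply
Theorem~\ref{thm:main}~(ii).

(iii) The group $\fa_d$ is spanned by $2b_2b_8^{(d-2)/8}$ and by multiples of
monomials $b_2^ib_3^{2j}b_4^kb_8^l$ with $i+3j+2k\equiv1\bmod4$ and
$(i,j,k)\ne(1,0,0)$. The value of such a monomial at $z=0$ is divisible by
$2^{2i+2j+k}$, and $2i+2j+k\ge3$.
\end{proof}

\begin{remark}
For $d\equiv6\bmod8$ the divisibility in (ii) holds for every element of $J_d$.
For $d\equiv2\bmod8$, neither (ii) nor (iii) follows from modularity and
integrality: the form $b_2b_8^j$ has signature $\pm8$ and Euler number
$12\cdot3^j$.
\end{remark}

\section{Quotients of Calabi--Yau manifolds}
Let $X$ be a connected smooth projective variety of dimension $d$. Let $G$ be a
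finite group of automorphisms of $X$ which fixes a nowhere vanishing holomorphic
$d$-form. L.~Borisov and A.~Libgober \cite[Sect.~4]{BL} defined the orbifold
elliptic genus $\Ell(X,G)$ and proved that it lies in $J_d$.

Up to the sign $(-1)^d$ and the substitution $z\mapsto-z$, which does not affect
elements of $J_d$, their definition reads as follows. For $g\in G$ and a
component $Y$ of $X^g$, put $U=\Omega^1_X|_Y$. Form the product of the factors
\eqref{eq:R} with $w=0$ and $0\le\alpha<1$, where $\eta$ now runs through the
K-theoretic Chern roots of the eigenbundles of $g$ on $U$. Omit the factors
$1/(1-\eta)$ with $\alpha=0$ and take the holomorphic Euler characteristic on
$Y$. Finally, sum over all $(g,Y)$ and take $G$-invariants. The $q^0$-term of
$\Ell(X,G)$ is $\sum_{a,b}(-1)^{a+b}h^{a,b}_{\rm orb}(X,G)\,y^{a-d/2}$.

\begin{theorem}\label{thm:quotient}
The form $\Ell(X,G)$ is the elliptic genus of an SU-manifold of real dimension
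$2d$. In particular, if $d\equiv2\bmod4$, then
$\sum_{a,b}(-1)^bh^{a,b}_{\rm orb}(X,G)$ is divisible by $16$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:SU}, it suffices to show
that $c_\nu(\Ell(X,G))$ is even when $d\equiv2\bmod4$. Let $V=\Omega^1_Y$ and $W$
be the eigenbundles of $g$ on $U$ for the eigenvalues $1$ and $-1$. Define
vector bundles $P_g$, $L(g)$ and $O_\nu(g)$ on $Y$ by the formulas of
Section~3, with $h=g$ and $s=0$. The calculation \eqref{eq:NS} is unchanged. It
shows that $c_\nu(\Ell(X,G))$ is congruent modulo $2$ to the dimension of the
$G\times\RR$-invariants in
\[
\bigoplus_{(g,Y)}\bigoplus_{i,j}
H^i\bigl(Y,\,L(g)\otimes\det P_g\otimes\Lambda^j(y\otimes W^\vee)\otimes O_\nu(g)\bigr).
\]

We use the pairings (1), (2) and (4) from the proof of
Proposition~\ref{prop:pairing}, and the wedge product on
$\Lambda^\bullet(y\otimes W^\vee)$ in place of (3). Their tensor product takes
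values in $\det U\otimes\det V$. The invariant $d$-form identifies this line
bundle with the canonical bundle of $Y$. So Serre duality gives an invariant
perfect pairing between the summands with indices
\[
(g,Y,i,j)\qquad\text{and}\qquad(g^{-1},Y,\dim Y-i,{\rm rank}\,W-j).
\]
Again only those $G$-orbits of indices which are paired with themselves
contribute modulo $2$. For such an orbit, $2i=\dim Y$, $2j={\rm rank}\,W$, and
$P_g$ and $P_{g^{-1}}$ have the same rank $r$. The form is then
$(-1)^{i+j+r}$-symmetric, and $i+j+r=d/2$ is odd. Hence the space of invariants
is symplectic. The last statement follows from \eqref{eq:signM} and
Theorem~\ref{thm:RO}.
\end{proof}

\end{document}
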